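\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Avg}{Avg}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\e{\varepsilon}
\def\one{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[$p$-adic Periodic Points at Every Prime]{Polynomial Maps with Infinitely Many $p$-adic Periodic Points at Every Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

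\keywords{periodic points, $p$-adic dynamics, polynomial automorphisms}
\subjclass[2020]{37P35, 37P20 (primary); 14R10, 37B10 (secondary)}

\begin{abstract}
We count the $p$-adic periodic points of a quadratic endomorphism of the affine plane and of a quadratic automorphism of affine three-space, both defined over $\Z$. Each map has at most $2^{n-1}$ points of period $n$, and for every odd prime $p$ asymptotically $2^{n-1}/(p+1)$ of them are defined over $\Q_p$. There are infinitely many periodic points over $\Q_2$ as well. This answers a question of Fakhruddin in the negative.
\end{abstract}

\maketitle

\section{Introduction}
A self-map of a variety over a number field can be iterated over each completion of that field, and we ask how many periodic points it has there. On a proper variety, reduction modulo a prime bounds the periods at all but finitely many places; see \cite[Section 2.6]{Silverman} for $\mathbb{P}^1$ and \cite[Theorem 2]{Fakhruddin} in general. We show that on affine space such a bound can fail at every place, even when all periodic points are isolated.

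We write $\phi^n$ for the $n$-fold composite of a map $\phi$. A point $P$ with $\phi^n(P)=P$ is \emph{periodic} of \emph{period} $n$, and its smallest period is its \emph{primitive period}. Fakhruddin posed the following question, and thought a positive answer likely.

\begin{ques}[{\cite[Question 2]{Fakhruddin}}]
Let $\phi$ be a self-map of a variety $X$ over a number field $K$, with finitely many points of period $n$ in $X(\overline{K})$ for each $n$. Must $X(K_{\mathfrak p})$ contain only finitely many periodic points, for all but finitely many places $\mathfrak p$ of $K$?
\end{ques}

The answer is yes when $X$ is proper. Periods are also known to be bounded for integral points \cite{Fakhruddin,Pezda}, and for certain birational maps and automorphisms of affine space \cite{Fakhruddin,Marcello}. In the other direction, $(z^p-z)/p$ has infinitely many periodic points in $\Q_p$ \cite{WS}, as do H\'enon maps with a $p$-adic horseshoe \cite{ADP}. These examples rely on bad reduction, so each of them works at only finitely many primes. The related global question of whether periodic points have bounded height is studied in \cite{MS}.

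The following notation is fixed throughout.
\begin{itemize}
\item $p$ is a prime and $v$ is the valuation on $\Q_p$ with $v(p)=1$.
\item $\delta\in\{0,1\}$, and $\phi=\phi_\delta$ is the corresponding one of the maps
\begin{align*}
\phi_0:\A^2\to\A^2, &\qquad (x,y)\mapsto (y,\ y^2-x^2-1),\\
\phi_1:\A^3\to\A^3, &\qquad (x,y,z)\mapsto (y,\ z,\ z^2-y^2+x-y-1).
\end{align*}
\item $\Fix_n(L)$ is the set of points with coordinates in a field $L$ that are fixed by $\phi^n$.
\item $\Per_n(L)\subseteq\Fix_n(L)$ is the set of points of primitive period $n$.
\end{itemize}
The map $\phi_0$ is finite of degree $2$, and $\phi_1$ is an automorphism of $\A^3_{\Z}$ with Jacobian determinant $1$.

In Section \ref{sect_infinity} we describe the periodic points with large coordinates. The first consequence is that both maps satisfy the hypothesis of the question.

\begin{thm}\label{thm_finite}
For every $n\geq 1$ we have $\#\Fix_n(\overline{\Q})\leq 2^{n-1}$. Equality holds when $n$ is prime to $14$.
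\end{thm}

In Section \ref{sect_count} we determine how many of these points are $p$-adic.

\begin{thm}\label{thm_odd}
Let $p$ be an odd prime. Then
\begin{equation*}
\lim_{n\to\infty}\frac{\#\Per_n(\Q_p)}{2^{n-1}}=\frac{1}{p+1}.
\end{equation*}
In particular, every sufficiently large integer is the primitive period of a point defined over $\Q_p$.
\end{thm}

The constant $1/(p+1)$ is the expected number of roots in $p\Z_p$ of a random power series over $\Z_p$. The last step of the proof follows the usual computation of such expectations, as in \cite{Caruso,Evans}. The remaining prime is treated in Section \ref{sect_two}.

\begin{thm}\label{thm_two}
As $n\to\infty$ with $n\equiv 2\pmod 4$, we have
\begin{equation*}
\#\Per_n(\Q_2)\geq\left(\tfrac14+o(1)\right)2^{n-1}.
\end{equation*}
\end{thm}

Together, the three theorems answer the question over every number field.

\begin{cor}\label{cor_main}
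Let $K$ be a number field and let $N\geq 2$. There is a finite morphism $\A^N\to\A^N$ over $K$ that has finitely many points of each period in $\A^N(\overline K)$, and has points of arbitrarily large primitive period in $\A^N(K_{\mathfrak p})$ for every finite place $\mathfrak p$ of $K$. For $N\geq 3$ it can be taken to be an automorphism.
\end{cor}

Neither dimension can be lowered, as we explain at the end of Section \ref{sect_two}.

\section{Periodic Points Near Infinity}\label{sect_infinity}
We treat the two maps together by writing their orbits as recurrence sequences.

\begin{defn}
For a sequence $x=(x_i)_{i\in\Z}$ in a commutative ring, put
\begin{equation*}
\ell_i(x)=x_{i+2}+\delta(x_i-x_{i-1}).
\end{equation*}
An \emph{$n$-cycle} is a sequence with $x_{i+n}=x_i$ and
\begin{equation}\label{eq_x}
\ell_i(x)=x_{i+1}^2-x_i^2-1\qquad\text{for all } i\in\Z.
\end{equation}
\end{defn}

The $n$-cycles in a field $L$ are in bijection with $\Fix_n(L)$. The point attached to $x$ is $(x_0,x_1)$ if $\delta=0$ and $(x_{-1},x_0,x_1)$ if $\delta=1$. For any sequence of period $n$ we have $\sum_{i=0}^{n-1}\ell_i(x)=\sum_{i=0}^{n-1}x_i$. Summing \eqref{eq_x} over a period therefore gives
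\begin{equation}\label{eq_sum}
x_0+\cdots+x_{n-1}=-n.
\end{equation}

If the terms of a cycle are large, then \eqref{eq_x} forces them to be nearly equal up to sign. We record the signs and the errors by substituting
\begin{equation}\label{eq_sub}
x_i=\e_i\,\frac{1+2tw_i}{4t},\qquad \e_i\in\{\pm1\}.
\end{equation}
Write $\e w$ for the sequence $(\e_iw_i)$. Then
\begin{equation*}
4t\,\ell_i(x)=\ell_i(\e)+2t\,\ell_i(\e w),\qquad
4t(x_{i+1}^2-x_i^2)=w_{i+1}-w_i+t(w_{i+1}^2-w_i^2).
\end{equation*}
So in characteristic $0$, and for $t\neq0$, equation \eqref{eq_x} is equivalent to
\begin{equation}\label{eq_w}
w_{i+1}-w_i=\ell_i(\e)+tR_i,\qquad\text{where } R_i=2\ell_i(\e w)-w_{i+1}^2+w_i^2+4.
\end{equation}
This equation has integer coefficients and involves only the indices $i-1,\ldots,i+2$.

\begin{defn}
\mbox{}
\begin{itemize}
\item Let $A$ be a commutative ring and $t\in A$. A \emph{$t$-orbit over $A$} is a pair $(\e,w)\in\{\pm1\}^{\Z}\times A^{\Z}$ satisfying \eqref{eq_w} for all $i\in\Z$. It is \emph{$n$-periodic} if both sequences have period $n$.
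\item $W_n$ is the set of $\e\in\{\pm1\}^{\Z}$ of period $n$ with $\e_0=1$. It has $2^{n-1}$ elements.
\item For $\e\in W_n$, put
\begin{equation*}
E(\e)=\sum_{i=0}^{n-1}\e_i,\qquad B(\e)=5n+2(1+\delta)\sum_{i=0}^{n-1}\e_i\e_{i+1}.
\end{equation*}
\end{itemize}
\end{defn}

From the definition we have
\begin{equation}\label{eq_size}
\abs{E(\e)}\leq n\qquad\text{and}\qquad n\leq B(\e)\leq 9n.
\end{equation}

\begin{rem}
Coding large orbits by signs is familiar from $z^2+c$ with $c$ large, and from the anti-integrable limit of Aubry and Abramovici \cite{AA}. In our maps the large parameter is one of the moving coordinates. For $\delta=0$, the numbers $c_i=x_{i+1}-x_i^2$ satisfy
\begin{equation*}
x_{i+1}=x_i^2+c_i,\qquad c_{i+1}=c_i-x_{i+1}-1.
\end{equation*}
Because $c$ is a coordinate, it can be large at any prime. The drift in $c$ is what will make the periodic points isolated.
\end{rem}

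\begin{lem}\label{lem_normal}
Let $L$ be a field of characteristic $0$ with a non-archimedean absolute value and valuation ring $\O$.
\begin{enumerate}
\item\label{item_to} Let $0<\abs{t}<1$, and let $(\e,w)$ be an $n$-periodic $t$-orbit over $\O$ with $\e\in W_n$ and $w_0=0$. Then \eqref{eq_sub} defines an $n$-cycle with $\abs{x_0}>1$, and this cycle determines $t$, $\e$, and $w$.
\item\label{item_from} If $\abs{2}=1$, then every $n$-cycle in $L$ that is not contained in $\O$ arises in this way.
\end{enumerate}
\end{lem}

\begin{proof}
\mbox{}
\begin{enumerate}
\item We have seen that $x$ is an $n$-cycle. Since $x_0=1/(4t)$, we have $\abs{x_0}>1$ and we recover $t$. The inequality $\abs{x_i/x_0-\e_i}=\abs{2tw_i}<\abs{2}$ determines $\e_i$, and then \eqref{eq_sub} determines $w_i$.

\item Let $\rho=\max_i\abs{x_i}>1$. By \eqref{eq_x} we have $\abs{x_{i+1}^2-x_i^2}\leq\rho$, so $\abs{x_i^2-x_j^2}\leq\rho<\rho^2$ for all $i$ and $j$. Hence $\abs{x_i}=\rho$ for all $i$. The sum of $x_i-x_0$ and $x_i+x_0$ has absolute value $\rho$, and their product has absolute value at most $\rho$. So one of them has absolute value $\rho$ and the other lies in $\O$. Let $\e_i$ be the sign for which $x_i-\e_ix_0\in\O$, and put $t=1/(4x_0)$ and $w_i=2(\e_ix_i-x_0)$. Then \eqref{eq_sub} holds, with $\e_0=1$ and $w_0=0$. \qedhere
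\end{enumerate}
\end{proof}

Modulo $t^2$, the increments of $w$ depend only on the signs.

\begin{lem}\label{lem_first}
Every $t$-orbit $(\e,w)$ over a ring $A$ satisfies
\begin{equation*}
w_{i+1}-w_i\equiv\ell_i(\e)+tQ_i(\e)\pmod{t^2A},
\end{equation*}
where
\begin{equation*}
Q_i(\e)=5+2\e_{i+2}\e_{i+3}
+2\delta\left(\e_{i+1}\e_{i+2}+\e_{i-1}\e_i-\e_{i-2}\e_{i-1}+\e_{i-1}\e_{i+1}-\e_i\e_{i+2}\right).
\end{equation*}
\end{lem}

\begin{proof}
We must show that $R_i\equiv Q_i(\e)$ modulo $t$. Abbreviate $\ell_j(\e)$ to $\ell_j$. Modulo $t$, equation \eqref{eq_w} gives
\begin{equation*}
w_{i-1}\equiv w_i-\ell_{i-1},\qquad w_{i+1}\equiv w_i+\ell_i,\qquad w_{i+2}\equiv w_i+\ell_i+\ell_{i+1}.
\end{equation*}
Therefore
\begin{align*}
\ell_i(\e w)&\equiv \ell_iw_i+\e_{i+2}(\ell_i+\ell_{i+1})+\delta\e_{i-1}\ell_{i-1},\\
w_{i+1}^2-w_i^2&\equiv 2\ell_iw_i+\ell_i^2.
\end{align*}
The terms containing $w_i$ cancel in $R_i$, leaving
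\begin{equation*}
R_i\equiv 2\e_{i+2}(\ell_i+\ell_{i+1})+2\delta\e_{i-1}\ell_{i-1}-\ell_i^2+4.
\end{equation*}
If $\delta=0$, then $\ell_j=\e_{j+2}$ and the right side is $5+2\e_{i+2}\e_{i+3}$. If $\delta=1$, then
\begin{align*}
\e_{i+2}(\ell_i+\ell_{i+1})&=1+\e_{i+2}\e_{i+3}+\e_{i+1}\e_{i+2}-\e_{i-1}\e_{i+2},\\
\e_{i-1}\ell_{i-1}&=1+\e_{i-1}\e_{i+1}-\e_{i-2}\e_{i-1},\\
\ell_i^2&=3+2\e_i\e_{i+2}-2\e_{i-1}\e_{i+2}-2\e_{i-1}\e_i,
\end{align*}
and the right side is again $Q_i(\e)$.
\end{proof}

\begin{cor}\label{cor_EB}
If $(\e,w)$ is an $n$-periodic $t$-orbit over $A$ with $\e\in W_n$, then
\begin{equation*}
E(\e)+tB(\e)\in t^2A.
\end{equation*}
\end{cor}

\begin{proof}
Sum the congruence of Lemma \ref{lem_first} over a period. The $\ell_i(\e)$ add up to $E(\e)$, and the $Q_i(\e)$ add up to $B(\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_finite}]
The $n$-cycles form a closed subset of $\A^n$, with coordinates $x_0,\ldots,x_{n-1}$. Suppose that this set is infinite over $\overline{\Q}$. It then contains an affine curve, and some $x_i$ has a pole on the smooth completion of that curve. Expanding at the pole gives an $n$-cycle in $\overline{\Q}((s))$ that is not contained in $\O=\overline{\Q}[[s]]$. By Lemma \ref{lem_normal} and Corollary \ref{cor_EB}, there are $\e\in W_n$ and a nonzero $t\in s\O$ with $E(\e)+tB(\e)\in t^2\O$. The only integer in $s\O$ is $0$. Hence $E(\e)=0$, and after dividing by $t$ we get $B(\e)=0$. This contradicts \eqref{eq_size}, so the set is finite.

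One of the $n$ equations \eqref{eq_x} may be replaced by their sum \eqref{eq_sum}. The $n$-cycles are thus cut out by $n-1$ quadrics and a hyperplane, and B\'ezout's inequality gives $\#\Fix_n(\overline\Q)\leq 2^{n-1}$.

Now let $n$ be prime to $14$, and consider the same quadrics and hyperplane in $\mathbb{P}^n$ over $\overline{\F}_2$. At infinity they give $x_0^2=\cdots=x_{n-1}^2$ and $\sum x_i=0$. Since $n$ is odd, these equations have no nonzero solution. The intersection is therefore finite, lies in $\A^n$, and has length $2^{n-1}$. In characteristic $2$ the Jacobian matrix of the system \eqref{eq_x} is the constant matrix $S^{-1}(S^3+\delta S+\delta)$, where $S$ is the cyclic shift of the $n$ coordinates. The eigenvalues of $S$ are $n$-th roots of unity, while the roots of $X^3+X+1$ have order $7$. So this matrix is invertible, and there are $2^{n-1}$ simple solutions over $\overline{\F}_2$. By Hensel's lemma they lift to distinct solutions in characteristic $0$.
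\end{proof}

\section{The Number of $p$-adic Periodic Points}\label{sect_count}
\subsection{Preliminary Results}
In this subsection $p$ may be any prime. We begin with three known results. The first will show that the integral periodic points do not affect the count.

\begin{prop}[{\cite{Pezda}; see also \cite[Section 2]{Fakhruddin}}]\label{prop_integral}
Let $\O$ be the ring of integers of a finite extension of $\Q_p$. For a polynomial self-map of $\A^N$ with coefficients in $\O$, the primitive periods of the periodic points in $\O^N$ are bounded.
\end{prop}

\begin{prop}[Hensel's Lemma]\label{prop_hensel}
Let $F\in\Z_p[[T]]$ and $t_0\in p\Z_p$. Suppose that $v(F'(t_0))=m<\infty$ and $v(F(t_0))\geq 2m+1$. Then $F$ has exactly one root $t\in t_0+p^{m+1}\Z_p$, and $v(F'(t))=m$.
\end{prop}

The third combines Parry's theorem \cite{Parry} with the Perron--Frobenius theorem; see \cite[Sections 4.5 and 13.3]{LM}.

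\begin{prop}\label{prop_sft}
Let $(\Sigma,\sigma)$ be a topologically mixing subshift of finite type with topological entropy $\log\lambda$. There is exactly one invariant probability measure $\mu$ of entropy $\log\lambda$. For every cylinder set $Z\subseteq\Sigma$,
\begin{equation*}
\lim_{n\to\infty}\lambda^{-n}\,\#\{\xi\in Z:\sigma^n\xi=\xi\}=\mu(Z).
\end{equation*}
\end{prop}

We write $\Prob_n$ and $\Avg_n$ for probability and expectation with respect to the uniform measure on $W_n$.

\begin{lem}\label{lem_binomial}
Let $\kappa(\e)=(n-E(\e))/2$ be the number of minus signs in a period of $\e$. For all integers $q\geq1$ and $b$ we have
\begin{equation*}
\Prob_n(\kappa=b)=O(n^{-1/2}),\qquad \Prob_n(\kappa\equiv b\bmod q)=\frac1q+O(n^{-1/2}),
\end{equation*}
with absolute implied constants.
\end{lem}

\begin{proof}
The variable $\kappa$ is binomial with $n-1$ trials, so its largest mass is $O(n^{-1/2})$. The masses first increase and then decrease, and any two residue classes modulo $q$ interlace. Hence the probabilities of two classes differ by at most the largest mass.
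\end{proof}

Next we reduce the search for periodic $t$-orbits to an equation in one variable. Fix $\e\in W_n$ and consider sequences $w$ of period $n$ with $w_0=0$. The equations \eqref{eq_w} for $0\leq i\leq n-2$ are equivalent to
\begin{equation}\label{eq_contract}
w_j=\sum_{i=0}^{j-1}\left(\ell_i(\e)+tR_i\right)\qquad\text{for }1\leq j\leq n-1.
\end{equation}
If two sequences agree modulo $t^s$, then the corresponding right sides agree modulo $t^{s+1}$. So \eqref{eq_contract} has exactly one solution in any ring that is complete and separated for the $t$-adic topology.

\begin{defn}
For $\e\in W_n$, solve \eqref{eq_contract} in $\Z[[T]]$ with $t=T$, and put
\begin{equation*}
\Phi_\e=\sum_{i=0}^{n-1}\left(\ell_i(\e)+TR_i\right)\in\Z[[T]].
\end{equation*}
Let $\nu(\e)$ be the number of distinct nonzero roots of $\Phi_\e$ in $p\Z_p$.
\end{defn}

\begin{lem}\label{lem_Phi}
Let $\e\in W_n$, and write $E=E(\e)$ and $B=B(\e)$.
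\begin{enumerate}
\item\label{item_root} Let $A$ be complete and separated for the $t$-adic topology. There is an $n$-periodic $t$-orbit $(\e,w)$ over $A$ with $w_0=0$ if and only if $\Phi_\e(t)=0$ in $A$. It is then unique.
\item\label{item_coeff} We have $\Phi_\e(0)=E$. If $E\neq0$, then $\Phi_\e'(0)\equiv B\pmod E$. If $E=0$, then $\Phi_\e'(0)$ divides $B$.
\item\label{item_bound} We have $\nu(\e)\leq\log_p(9n)$, and $p^{\nu(\e)}$ divides $E$.
\end{enumerate}
\end{lem}

\begin{proof}
\mbox{}
\begin{enumerate}
\item By uniqueness, the solution of \eqref{eq_contract} in $A$ is the image of the solution in $\Z[[T]]$ under $T\mapsto t$. Given \eqref{eq_contract}, the remaining equation \eqref{eq_w}, with $i=n-1$, says that $\Phi_\e(t)=0$.

\item The constant term is $\sum\ell_i(\e)=E$. Apply (\ref{item_root}) and Corollary \ref{cor_EB} to the ring $\Z[[T]]/(\Phi_\e,T^2)$. We obtain integers $u_0$ and $u_1$ with
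\begin{equation*}
E+BT\equiv\left(E+\Phi_\e'(0)T\right)(u_0+u_1T)\pmod{T^2}.
\end{equation*}
If $E\neq0$, then $u_0=1$ and $B=\Phi_\e'(0)+u_1E$. If $E=0$, then $B=u_0\Phi_\e'(0)$.

\item A series in $\Z_p[[T]]$ that vanishes at $t\in p\Z_p$ is divisible by $T-t$ in $\Z_p[[T]]$. So if $\Phi_\e$ has $j$ distinct nonzero roots in $p\Z_p$, then $p^j$ divides its first nonzero coefficient. Since $B\neq 0$, part (\ref{item_coeff}) shows that this coefficient is $E$ when $E\neq0$, and is a divisor of $B$ when $E=0$. Both claims now follow from \eqref{eq_size}. \qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{thm_odd}}
Let $p$ be odd. By Lemmas \ref{lem_normal} and \ref{lem_Phi}, the number of $n$-cycles in $\Q_p$ not contained in $\Z_p$ is $\sum_{\e\in W_n}\nu(\e)$. By Proposition \ref{prop_integral} and Theorem \ref{thm_finite}, the number of $n$-cycles in $\Z_p$ is bounded independently of $n$. Theorem \ref{thm_finite} also shows that at most $2^{n/2}$ points of $\Fix_n(\Q_p)$ have primitive period less than $n$. It is therefore enough to prove that
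\begin{equation}\label{eq_goal}
\lim_{n\to\infty}\Avg_n(\nu)=\frac1{p+1}.
\end{equation}
The argument has three parts.
\begin{itemize}
\item Show that the $t$-orbits over certain finite rings form a mixing subshift of finite type.
\item Count the periodic points of this subshift. This tells us how often $\Phi_\e(t_0)$ and $\Phi_\e'(t_0)$ are divisible by given powers of $p$.
\item Convert these congruences into roots by Hensel's Lemma.
\end{itemize}

\begin{lem}\label{lem_local}
Let $A$ be a commutative ring, and let $t\in A$ satisfy $t^r=0$.
\begin{enumerate}
\item\label{item_exist} For $\e\in\{\pm1\}^{\Z}$, $j\in\Z$, and $a\in A$, there is exactly one $t$-orbit $(\e,w)$ over $A$ with $w_j=a$.
\item\label{item_local} Let $(\e,w)$ and $(\e',w')$ be $t$-orbits whose signs agree on $[\alpha,\beta]$. If $w$ and $w'$ agree at one index of $[\alpha+r,\beta-r]$, then they agree on all of $[\alpha+r,\beta-r]$.
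\end{enumerate}
\end{lem}

\begin{proof}
\mbox{}
\begin{enumerate}
\item For $w\in A^{\Z}$, let $Gw$ be the sequence whose $j$-th term is $a$ and whose increments are $\ell_i(\e)+tR_i$, with $R_i$ computed from $w$. If $w\equiv w'$ modulo $t^s$, then $Gw\equiv Gw'$ modulo $t^{s+1}$. Thus $G^r$ is constant, and $G$ has exactly one fixed point.

\item We show by induction on $s\leq r$ that $w\equiv w'$ modulo $t^s$ on $[\alpha+s,\beta-s]$. For $s=0$ there is nothing to prove. If the claim holds for some $s<r$, then \eqref{eq_w} shows that $w_{i+1}-w_i\equiv w'_{i+1}-w'_i$ modulo $t^{s+1}$ for $\alpha+s+1\leq i\leq\beta-s-2$. So $w-w'$ is constant modulo $t^{s+1}$ on $[\alpha+s+1,\beta-s-1]$, and it vanishes at one index of this interval. \qedhere
\end{enumerate}
\end{proof}

Fix $t_0\in p\Z$ and integers $k\geq1$ and $0\leq m\leq k$. Until the end of Proposition \ref{prop_equi} we take
\begin{equation*}
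A=\Z[\eta]/(p^k,\ p^m\eta,\ \eta^2),\qquad t=t_0+\eta.
\end{equation*}
This is a local ring with $p^{k+m}$ elements and maximal ideal $\m=(p,\eta)=(p,t)$. Choose $r$ with $t^r=0$. Since $t^2=t_0(t_0+2\eta)$, we have
\begin{equation}\label{eq_t2}
t^2\in p\m\qquad\text{and}\qquad \m^2\subseteq pA.
\end{equation}

Let $\Sigma$ be the set of $t$-orbits over $A$, and let $\sigma$ be the shift. It is a subshift of finite type on the alphabet $\{\pm1\}\times A$. Two of its points that agree at three consecutive indices can be \emph{spliced} there: following the first on the left and the second on the right gives another point of $\Sigma$.

Let $\one$ be the sequence whose signs are all $+1$. For $a\in A$, let $\xi_a$ be the point of $\Sigma$ with signs $\one$ and $w_0=a$. The shift permutes the finitely many points $\xi_a$, so some power $\sigma^D$ with $D\geq1$ fixes all of them.

Call $\e$ \emph{finitary} if it has only finitely many minus signs. Given such an $\e$ and $a\in A$, Lemma \ref{lem_local} shows that exactly one point of $\Sigma$ has signs $\e$ and agrees with $\xi_a$ at all sufficiently negative indices. By the same lemma, this point agrees with exactly one $\xi_b$ at all sufficiently positive indices.

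\begin{defn}
In this situation we write $h_\e(a)=b$. Let $H$ be the set of all maps $h_\e:A\to A$ with $\e$ finitary.
\end{defn}

Running the construction from right to left shows that $h_\e$ is a permutation of $A$. Translating $\e$ by a multiple of $D$ does not change $h_\e$. If we translate $\e'$ far to the right by such a multiple and splice, we see that $h_{\e'}\circ h_\e\in H$. Since $A$ is finite, $H$ is a group. It is a symbolic version of the transitivity group of Brin \cite{Brin}.

The estimate for a $p$-th iterate in the next proof is of the kind used in \cite{Hutz,Pezda} to bound the power of $p$ dividing a period.

\begin{lem}\label{lem_transitive}
The group $H$ acts transitively on $A$.
\end{lem}

\begin{proof}
Let $\e$ be finitary. The construction of $h_\e$ uses only that $t$ is nilpotent, so we may carry it out over $A[X]$ with $a=X$. The result is a polynomial $h_\e(X)$. By the uniqueness in Lemma \ref{lem_local}, its value at any $a\in A$ is $h_\e(a)$.

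We compute this polynomial modulo $t^2$. By Lemma \ref{lem_first}, two $t$-orbits with signs $\one$ differ by a constant modulo $t^2$. So $h_\e(X)-X$ is congruent to the sum over $i\in\Z$ of the differences between the increments for $\e$ and those for $\one$. That is,
\begin{equation}\label{eq_h}
h_\e(X)=X+c_\e+t^2\psi_\e(X)\qquad\text{with }\psi_\e\in A[X],
\end{equation}
where
\begin{align*}
c_\e&=\sum_{i\in\Z}\bigl(\ell_i(\e)-\ell_i(\one)\bigr)+t\sum_{i\in\Z}\bigl(Q_i(\e)-Q_i(\one)\bigr)\\
&=\sum_{i\in\Z}(\e_i-1)+2(1+\delta)\,t\sum_{i\in\Z}(\e_i\e_{i+1}-1).
\end{align*}
Let $g\in H$ come from a single minus sign, and let $g'\in H$ come from two adjacent minus signs. Modulo $t^2$ they are the translations by $-2-8(1+\delta)t$ and $-4-8(1+\delta)t$. Hence $g''=g'\circ g^{-2}$ is the translation by $8(1+\delta)t$ modulo $t^2$. As $p$ is odd, for every $a\in A$ we have
\begin{equation}\label{eq_gens}
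g(a)-a\in A^{\ast}\qquad\text{and}\qquad g''(a)-a\in tA^{\ast}.
\end{equation}

Now let $h\in H$ and $a\in A$, and put $d=h(a)-a$. If $b\in a+dA$, then \eqref{eq_h} gives $h(b)-b\equiv d$ modulo $t^2dA$. By induction on $j$,
\begin{equation}\label{eq_iterate}
h^j(a)\equiv a+jd\pmod{t^2dA}\qquad\text{for all } j\geq0.
\end{equation}
Taking $j=p$ and using \eqref{eq_t2}, we get $h^p(a)-a\in pd(1+\m)$. Applying this repeatedly to \eqref{eq_gens} shows that for all $e\geq0$ and $a\in A$,
\begin{equation}\label{eq_powers}
g^{p^e}(a)-a\in p^eA^{\ast}\qquad\text{and}\qquad (g'')^{p^e}(a)-a\in p^etA^{\ast}.
\end{equation}

Filter $A$ by the ideals $J_{2e}=p^eA$ and $J_{2e+1}=p^e\m$. By \eqref{eq_t2} we have $\m J_s\subseteq J_{s+1}$. The quotient $J_s/J_{s+1}$ is spanned over $\F_p$ by $p^e$ if $s=2e$, and by $p^et$ if $s=2e+1$. Suppose that $b-a\in J_s$. By \eqref{eq_powers} there is an $h\in H$ such that $d=h(a)-a$ lies in $J_s$ and spans $J_s/J_{s+1}$. Choose $j\geq0$ with $b-a\equiv jd$ modulo $J_{s+1}$. Then $b-h^j(a)\in J_{s+1}$ by \eqref{eq_iterate}. Since $J_0=A$ and $J_{2k}=0$, finitely many such steps carry any $a$ to any $b$.
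\end{proof}

\begin{lem}\label{lem_mixing}
The subshift $\Sigma$ is topologically mixing.
\end{lem}

\begin{proof}
By Lemma \ref{lem_transitive} and the finiteness of $A$, there is an integer $L$ with the following property. For all $a,b\in A$, some point of $\Sigma$ agrees with $\xi_a$ to the left of $[-L,L]$ and with $\xi_b$ to the right of it. Since $\sigma$ permutes the $\xi_a$, every translate of $[-L,L]$ has the same property.

Let $Z$ and $Z'$ be nonempty cylinder sets. Take a point of $Z$, change all its signs to $+1$ outside a large interval about $0$, and keep $w_0$. By Lemma \ref{lem_local}, the resulting point $\xi$ still lies in $Z$. Choose $\xi'\in Z'$ with finitary signs in the same way.

There is a constant $C$ such that $Z$ and $Z'$ depend only on indices in $[-C,C]$, the point $\xi$ agrees with some $\xi_a$ on $[C,\infty)$, and for each $n$ the point $\sigma^{-n}\xi'$ agrees with some $\xi_b$ on $(-\infty,n-C]$. Let $n\geq 2C+2L+6$. Choose a point that joins $\xi_a$ to $\xi_b$ across a translate of $[-L,L]$ inside $[C+3,n-C-3]$. Splice it with $\xi$ on the left and with $\sigma^{-n}\xi'$ on the right. The result lies in $Z\cap\sigma^{-n}Z'$.
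\end{proof}

\begin{prop}\label{prop_equi}
For $t_0\in p\Z$, $k\geq1$, and $0\leq m\leq k$, we have
\begin{equation*}
\lim_{n\to\infty}\Prob_n\bigl(v(\Phi_\e(t_0))\geq k\text{ and }v(\Phi_\e'(t_0))\geq m\bigr)=p^{-k-m}.
\end{equation*}
\end{prop}

\begin{proof}
In $A$ we have $\Phi_\e(t)=\Phi_\e(t_0)+\Phi_\e'(t_0)\eta$, so the two conditions say that $\Phi_\e(t)=0$. By Lemma \ref{lem_Phi} (\ref{item_root}), the number of such $\e\in W_n$ equals the number of points fixed by $\sigma^n$ in the cylinder set
\begin{equation*}
Z=\{(\e,w)\in\Sigma:\e_0=1,\ w_0=0\}.
\end{equation*}

By Lemma \ref{lem_local} (\ref{item_exist}), the map $(\e,w)\mapsto(\e,w_0)$ is a homeomorphism from $\Sigma$ to $\{\pm1\}^{\Z}\times A$. In these coordinates $\sigma$ shifts $\e$ and applies to $A$ a permutation that depends on $\e$. It therefore preserves the product $\mu$ of the fair Bernoulli measure and the uniform measure on $A$. The entropy of $\mu$ is at least $\log 2$, because the Bernoulli shift is a factor. On the other hand, Lemma \ref{lem_local} (\ref{item_local}) shows that $\Sigma$ has at most $2^{j+2r}\#A$ words of length $j$. So $\Sigma$ has topological entropy $\log 2$, and $\mu$ has maximal entropy.

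By Lemma \ref{lem_mixing} and Proposition \ref{prop_sft}, the number we want is $(\mu(Z)+o(1))2^n$. Since $\mu(Z)=\frac12p^{-k-m}$ and $\#W_n=2^{n-1}$, the limit is $p^{-k-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_odd}]
We prove \eqref{eq_goal}. For $m\geq0$, let $\nu_m(\e)$ be the number of roots $t\in p\Z_p$ of $\Phi_\e$ with $v(\Phi_\e'(t))=m$. Here the root $t=0$ is allowed. If $t$ is such a root and $t_0\equiv t\pmod{p^{m+1}}$, then Taylor expansion at $t$ gives
\begin{equation}\label{eq_cond}
v(\Phi_\e(t_0))\geq 2m+1\qquad\text{and}\qquad v(\Phi_\e'(t_0))=m.
\end{equation}
Conversely, if \eqref{eq_cond} holds, then the class of $t_0$ modulo $p^{m+1}$ contains exactly one such root, by Proposition \ref{prop_hensel}. Thus $\nu_m(\e)$ counts the $t_0$ that satisfy \eqref{eq_cond}, among a fixed set of $p^m$ representatives for $p\Z/p^{m+1}\Z$. Apply Proposition \ref{prop_equi} with $k=2m+1$, once for $m$ and once for $m+1$. We obtain
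\begin{equation}\label{eq_num}
\lim_{n\to\infty}\Avg_n(\nu_m)=p^m\cdot p^{-2m-1}\left(p^{-m}-p^{-m-1}\right)=\frac{p-1}{p^{2m+2}}.
\end{equation}

It remains to justify summing over $m$. By Lemma \ref{lem_Phi} (\ref{item_bound}), the inequality $\nu(\e)\geq j$ implies that $j\leq\log_p(9n)$ and that $p^j$ divides $E(\e)=n-2\kappa(\e)$. As $p$ is odd, Lemma \ref{lem_binomial} gives
\begin{equation}\label{eq_second}
\Avg_n(\nu^2)\leq\sum_{1\leq j\leq\log_p(9n)}(2j-1)\left(p^{-j}+O(n^{-1/2})\right)=O(1).
\end{equation}

Fix $M\geq1$. Let $U_M$ be the set of $\e\in W_n$ such that either $E(\e)=0$, or $\Phi_\e$ has a root $t\in p\Z_p$ with $v(\Phi_\e'(t))\geq M$. The first case has probability $O(n^{-1/2})$. In the second case $p^M$ divides both $\Phi_\e(t_0)$ and $\Phi_\e'(t_0)$, for one of $p^{M-1}$ fixed representatives $t_0$ of $p\Z/p^M\Z$. By Proposition \ref{prop_equi},
\begin{equation*}
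\limsup_{n\to\infty}\Prob_n(U_M)\leq p^{M-1}p^{-2M}\leq p^{-M}.
\end{equation*}
Outside $U_M$, zero is not a root of $\Phi_\e$, and $\nu=\sum_{m<M}\nu_m$. On $U_M$, both sides lie between $0$ and $\nu+1$. The Cauchy--Schwarz inequality, \eqref{eq_num}, and \eqref{eq_second} now give
\begin{equation*}
\limsup_{n\to\infty}\abs{\Avg_n(\nu)-\sum_{m=0}^{M-1}\frac{p-1}{p^{2m+2}}}=O(p^{-M/2}),
\end{equation*}
with an implied constant independent of $M$. Letting $M\to\infty$, we conclude that
\begin{equation*}
\lim_{n\to\infty}\Avg_n(\nu)=\sum_{m=0}^{\infty}\frac{p-1}{p^{2m+2}}=\frac1{p+1}. \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm_two}}\label{sect_two}
\begin{proof}
Let $p=2$ and $n\equiv2\pmod4$. For $\e\in W_n$, the sum $\sum_{i=0}^{n-1}\e_i\e_{i+1}$ has an even number of odd terms. Hence $B(\e)\equiv5n\equiv2\pmod4$.

Suppose that $E(\e)$ is a nonzero multiple of $8$. Lemma \ref{lem_Phi} (\ref{item_coeff}) gives $v(\Phi_\e(0))\geq3$ and $v(\Phi_\e'(0))=1$. By Proposition \ref{prop_hensel}, $\Phi_\e$ has a root $t\in4\Z_2$, and $t\neq0$ because $E(\e)\neq0$. By Lemma \ref{lem_Phi} (\ref{item_root}) and Lemma \ref{lem_normal} (\ref{item_to}), this root gives an $n$-cycle in $\Q_2$, and different $\e$ give different cycles.

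The condition on $E(\e)$ means that $\kappa(\e)\equiv n/2\pmod4$ and $\kappa(\e)\neq n/2$. By Lemma \ref{lem_binomial} it holds for $(\frac14+o(1))2^{n-1}$ elements of $W_n$. By Theorem \ref{thm_finite}, at most $2^{n/2}$ of the resulting points have primitive period less than $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Each $K_{\mathfrak p}$ contains some $\Q_p$. So by Theorems \ref{thm_finite}, \ref{thm_odd}, and \ref{thm_two}, we may take $\phi_0$ for $N=2$ and $\phi_1$ for $N=3$. For $N>3$, take the product of $\phi_1$ with multiplication by $2$ on $\A^{N-3}$. The only periodic point of the second factor is the origin.
\end{proof}

\begin{rem}
The dimensions in Corollary \ref{cor_main} are the least possible.
\begin{itemize}
\item A nonconstant self-map of an irreducible curve induces one of its smooth completion. The proper case then gives a positive answer for curves.
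\item After a finite extension of $K$, an automorphism of $\A^2$ is conjugate to an affine map, a triangular map, or a composite of generalized H\'enon maps \cite{FM}. A map of the first two kinds with finitely many points of each period has at most one periodic point. For a map of the third kind, all periodic points are integral outside a fixed finite set of places, and Proposition \ref{prop_integral} applies.
\end{itemize}
\end{rem}

\begin{rem}
Fakhruddin also asks whether the periods of $K$-rational points are bounded for self-maps of varieties that are not proper \cite[Section 1]{Fakhruddin}. Our results do not decide this, even for $\phi_0$ and $\phi_1$. They show that for these maps such a bound cannot come from a bound over any completion of $K$ at a finite place.
\end{rem}

\end{document}
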